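# The variance of the number of zeros of a random trigonometric polynomial: a short proof by sign changes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bally, Caramellino and Poly proved that the variance of the number of real zeros of a random trigonometric polynomial depends, at leading order, on the fourth moments of the coefficients. We give a short proof of their theorem in its full generality. We count sign changes on a fine grid and compare their probabilities with the Gaussian ones. The comparison has a relative error that is uniform over all positions of the points, so neither the Kac–Rice formula nor a separate analysis near the diagonal is needed. The proof also weakens the hypotheses and gives a power-saving error term.

## 1. Introduction

Let $Y_k=(Y_k^1,Y_k^2)$, $k\ge1$, be independent centered random vectors with identity covariance matrix. Let $N_n(Y)$ be the number of zeros in $(0,\pi)$ of
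$$f_Y(t)=\frac1{\sqrt n}\sum_{k=1}^n\big(Y_k^1\cos kt+Y_k^2\sin kt\big).$$
Zeros may be counted with or without multiplicity. We put $N_n(Y)=0$ if $f_Y\equiv0$, so that always $N_n(Y)\le 2n$.

Let $G=(G_k)$ be a sequence of independent standard Gaussian vectors in $\mathbb R^2$. Granville and Wigman [GW, Theorem 1.2] (see also [AL]) proved that there is a finite limit
$$C(G)=\lim_{n\to\infty}\frac{\operatorname{Var}N_n(G)}{n}.\tag{1}$$
We reprove the following result.

**Theorem A** (Bally, Caramellino and Poly [BCP, Theorem 2.1]). *Assume that:*

- *there are $r,\eta\in(0,1)$ and points $y_k\in\mathbb R^2$ such that $\mathbb P(Y_k\in A)\ge\eta\operatorname{Leb}(A)$ for all $k$ and all Borel $A\subset B_r(y_k)$ (Doeblin's condition);*
- *$\sup_k\mathbb E|Y_k|^q<\infty$ for every $q\ge1$;*
- *the limits $y_\infty(\alpha)=\lim_k\mathbb E\prod_jY_k^{\alpha_j}$ exist for all $\alpha\in\{1,2\}^3\cup\{1,2\}^4$.*

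*Then $\operatorname{Var}N_n(Y)/n\to C(G)+y_*/60$, where*
$$y_*=(y_\infty(1,1,2,2)-1)+(y_\infty(2,2,1,1)-1)+(y_\infty(1,1,1,1)-3)+(y_\infty(2,2,2,2)-3).$$

Our argument gives a stronger statement, in which no moments are assumed to converge. Write
$$\varphi_k(z)=\mathbb Ee^{i\langle Y_k,z\rangle},\qquad \mu_k=\mathbb E|Y_k|^4-8.$$

**Theorem B.** *Assume that, for some $c_0>0$,*
$$\sup_k\mathbb E|Y_k|^{300}<\infty,\qquad |\varphi_k(z)|\le e^{-c_0\min(|z|^2,1)}\quad(k\ge1,\ z\in\mathbb R^2).\tag{2}$$
*Then*
$$\operatorname{Var}N_n(Y)=\operatorname{Var}N_n(G)+\frac1{48}\sum_{k=1}^n\Big(\frac{3k^2}{n^2}-1\Big)^2\mu_k+O(n^{4/5}).$$

The exponents are not optimized.

*Theorem B implies Theorem A.* Under Doeblin's condition, the law of $Y_k$ is a mixture in which the uniform law on $B_r(y_k)$ has weight $\eta\pi r^2$. Hence $|\varphi_k|\le1-\eta\pi r^2(1-|\chi|)$, where $\chi$ is the characteristic function of the uniform law on $B_r(0)$. We have $1-|\chi(z)|\ge c\min(|z|^2,1)$: use Taylor's formula near $0$, and elsewhere the facts that $|\chi|<1$ and that $\chi\to0$ at infinity. So (2) holds. Finally, $\mu_k\to y_*$ and $\frac1{48}\int_0^1(3x^2-1)^2dx=\frac1{60}$. ∎

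### Earlier proofs and what is new

The proof in [BCP] starts from an approximate Kac–Rice formula. It imports from [BCP2] an Edgeworth expansion in distribution norms and a small-ball estimate for $\inf_t(|f_Y(t)|+|f_Y'(t)|/n)$. That expansion needs a lower bound on a covariance matrix which degenerates on the diagonal. The diagonal is therefore removed by an estimate on clusters of zeros, and non-degeneracy is proved elsewhere.

Do, Nguyen and Nguyen [DNN] removed Doeblin's condition when all the $Y_k^j$ are i.i.d. They follow the same scheme, with delicate estimates on characteristic functions and a local universality theorem for the excluded pairs of points. Their theorem neither contains Theorem A nor follows from Theorem B. These are the only earlier proofs of the variance formula that I know.

The new point here is Lemma 2. Sign changes are events given by symmetric cones, and this class of sets is preserved by linear changes of coordinates. An elementary inequality for exponential sums lets us pass to orthonormal coordinates at no cost, however close the points are. So every one-cell and two-cell sign-change probability equals its Gaussian value times $1+O(1/n)$, up to a negligible additive error. It then suffices to compute the $1/n$ term for *most* pairs of cells, which Parseval's identity does.

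This removes the Kac–Rice formula, the cluster estimate, the non-degeneracy analysis and the equidistribution lemmas of [BCP], and all use of [BCP2]. The only result about zeros that we quote is (1), which defines the constant in Theorem A. Besides Fourier inversion, we use the Marcinkiewicz–Zygmund inequality for independent centered real variables, in the form
$$\Big\|\sum_k\zeta_k\Big\|_q^2\le C_q\sum_k\|\zeta_k\|_q^2\qquad(q\ge2).\tag{3}$$

Several ingredients are known. Counting sign changes goes back to Erdős and Offord [EO]. Edgeworth expansions were applied to these zeros in [AP] and [BCP], and the cancellation of the odd term by symmetry is as in [BCP]. Their Fourier derivation is classical [BR] and is also used in [DNN]. Lemma 1 is a crude discrete form of inequalities of Halász and Kós, proved by the annihilating-polynomial device of Turán's method; see [E].

### Notation

From now on (2) holds and $n$ is large. Constants depend only on the bounds in (2), and never on points, indices or sets. A polynomial of bounded degree is called $O(\delta)$ if all its coefficients are $O(\delta)$.

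Identify $\mathbb R^2$ with $\mathbb C$, and regard $Y$ and $G$ as independent vectors in $\mathbb C^n$, with the real inner product $\langle y,w\rangle=\operatorname{Re}\sum_ky_k\overline{w_k}$. Then
$$f_y(t)=\langle y,\mathbf e(t)\rangle,\qquad \mathbf e(t)=n^{-1/2}(e^{ikt})_{k=1}^n,\qquad|\mathbf e(t)|=1.$$
In order to have densities, we work with
$$X=Y+\sigma G,\qquad\sigma=n^{-12}.$$
For $z\in\mathbb C$, let $\kappa_{m,k}(z)$ be the $m$-th cumulant of $\langle Y_k,z\rangle$. For $m\le4$ it is a homogeneous polynomial of degree $m$ in $(\operatorname{Re}z,\operatorname{Im}z)$ with bounded coefficients.

Let $\gamma_\Sigma$ denote both the centered Gaussian measure on $\mathbb R^d$ with covariance $\Sigma$ and its density, and put $\gamma=\gamma_I$. A *cone* is a Borel set $A\subset\mathbb R^d$ with $sA=A$ for all real $s\ne0$. By polar coordinates,
$$\int_AF=\gamma(A)\int_{\mathbb R^d}F\qquad\text{for every cone $A$ and every integrable radial $F$.}\tag{4}$$

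## 2. A uniform expansion for cones

**Lemma 1.** *If $w=\sum_{j=1}^4c_j\mathbf e(s_j)$ with arbitrary $c_j\in\mathbb C$ and $s_j\in\mathbb R$, then $\max_k|w_k|\le C|w|/\sqrt n$, where $C$ is absolute.*

*Proof.* Let $m=\lfloor n/8\rfloor$ and $Q_j(z)=\frac1m\sum_{l=1}^me^{-ils_j}z^l$. Write
$$\prod_{j=1}^4(1-Q_j(z))=1+\sum_{l=1}^{4m}b_lz^l.$$
The coefficients of $Q_j$ have modulus at most $1/m$, and their moduli sum to $1$. So the coefficients of any nonempty product of the $Q_j$ have modulus at most $1/m$, and $|b_l|\le15/m$.

The displayed polynomial vanishes at each $e^{is_j}$. Hence $w_k=-\sum_lb_lw_{k+l}$ for $k\le n-4m$, and Cauchy–Schwarz gives $|w_k|\le30|w|/\sqrt m$. For the remaining $k$, apply this to the reversed vector $(w_{n+1-k})_k$, which has the same form. ∎

Let $s_1,\dots,s_4$ be any real numbers, not necessarily distinct. Let $u_1,\dots,u_d$ be linearly independent over $\mathbb R$ and lie in the real span of $\mathbf e(s_1),\dots,\mathbf e(s_4)$. Put $V(y)=(\langle y,u_j\rangle)_{j\le d}$, and let $\Sigma$ be the common covariance matrix of $V(Y)$ and $V(G)$. For $\xi\in\mathbb R^d$, the $m$-th cumulant of $\xi\cdot V(Y)$ is
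$$K_m(\xi)=\sum_{k=1}^n\kappa_{m,k}(w_k),\qquad\text{where } w=\sum_j\xi_ju_j.\tag{5}$$
Set $R=\frac1{24}K_4+\frac1{72}K_3^2$, and let $R(\partial)$ be the corresponding differential operator.

**Lemma 2.** *Uniformly in all these choices and in all cones $A\subset\mathbb R^d$,*
$$\mathbb P(V(X)\in A)=\gamma_\Sigma(A)+\int_AR(\partial)\gamma_\Sigma+O\big(n^{-6/5}\gamma_\Sigma(A)+n^{-15}\big)\tag{6}$$
*and*
$$\mathbb P(V(X)\in A)=\big(1+O(1/n)\big)\gamma_\Sigma(A)+O(n^{-15}).\tag{7}$$
*Moreover, $f_X(t)$ has a density bounded uniformly in $n$ and $t$.*

*Proof.* Replacing $V$ by $TV$, with $T$ an invertible matrix, replaces $K_m(\xi)$ by $K_m(T^{\mathsf T}\xi)$. Taking Fourier transforms shows that both $\gamma_\Sigma$ and the signed measure $R(\partial)\gamma_\Sigma$ are replaced by their images under $T$. Since $T$ maps cones to cones, we may assume that the $u_j$ are orthonormal.

Then $\Sigma=I$ and $|w|=|\xi|$. By Lemma 1,
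$$|w_k|\le C|\xi|/\sqrt n.\tag{8}$$
Thus $|K_m(\xi)|\le Cn^{1-m/2}|\xi|^m$ for $m=3,4$. In particular $K_3=O(n^{-1/2})$ and $R=O(1/n)$. The characteristic function of $V(X)$ is
$$\Phi(\xi)=e^{-\sigma^2|\xi|^2/2}\prod_k\varphi_k(w_k).$$

*Large frequencies.* By (8), $\min(|w_k|^2,1)\ge|w_k|^2\min\big(1,n/(C|\xi|)^2\big)$. Summing over $k$ and using (2), we get
$$|\Phi(\xi)|\le e^{-c|\xi|^2}+e^{-cn-\sigma^2|\xi|^2/2}.$$
So the integral of $|\Phi|$ over $\{|\xi|>\log n\}$ is $O(n^{-2})$.

*Small frequencies.* For $|z|\le1$ we have $|\varphi_k(z)-1|\le\frac12$, and Taylor's formula gives
$$\log\varphi_k(z)=-\tfrac12|z|^2-\tfrac i6\kappa_{3,k}(z)+\tfrac1{24}\kappa_{4,k}(z)+O(|z|^5).$$
For $|\xi|\le\log n$, take $z=w_k$, sum over $k$ and exponentiate. By (8),
$$\Phi(\xi)=e^{-|\xi|^2/2}\Big(1-\tfrac i6K_3(\xi)+\tfrac1{24}K_4(\xi)-\tfrac1{72}K_3(\xi)^2+O(n^{-3/2}\log^9n)\Big).$$

The explicit terms on the right are also $O(n^{-2})$ in $L^1(|\xi|>\log n)$. By Fourier inversion, $V(X)$ therefore has density
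$$\gamma-\tfrac16K_3(\partial)\gamma+R(\partial)\gamma+O(n^{-7/5}),\tag{9}$$
uniformly on $\mathbb R^d$. Taking $d=1$ and $u_1=\mathbf e(t)$ proves the last assertion of the lemma.

*Integration over the cone.* Let $L=n^{1/20}$, and integrate (9) over $A\cap\{|v|\le L\}$. This set is symmetric, so the odd function $K_3(\partial)\gamma$ contributes nothing. By (4) its volume is $O(L^4\gamma(A))$, so the remainder contributes $O(n^{-6/5}\gamma(A))$.

By (2) and (3), $\mathbb E|V(X)|^{300}\le C$. Hence $\mathbb P(|V(X)|>L)=O(n^{-15})$. The integrals of $\gamma$ and $|R(\partial)\gamma|$ over $\{|v|>L\}$ are also $O(n^{-15})$. This proves (6).

Finally, $|R(\partial)\gamma(v)|\le Cn^{-1}e^{-|v|^2/4}$, so (7) follows from (6) and (4). ∎

## 3. Zeros and sign changes

Let $M=n^7$ and $t_j=j\pi/M$. Define
$$A_j=\{y\in\mathbb C^n:f_y(t_{j-1})f_y(t_j)<0\},\qquad Z(y)=\sum_{j=1}^M\mathbf 1_{A_j}(y).$$

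**Lemma 3.** *We have $\operatorname{Var}N_n(Y)=\operatorname{Var}Z(X)+O(1/n)$ and $\operatorname{Var}N_n(G)=\operatorname{Var}Z(G)+O(1/n)$.*

*Proof.* By Chebyshev's inequality and the density bound in Lemma 2, with probability $1-O(n^{-3})$ we have
$$|Y|\le n^2,\qquad|G|\le n^2,\qquad\min_{0\le j\le M}|f_X(t_j)|>11n^{-10}.$$
On this event, $|f_X-f_Y|\le n^{-10}$ and $|f_Y''|\le n^4$ everywhere. In particular, $f_Y(t_j)$ has the sign of $f_X(t_j)$, and $|f_Y(t_j)|>10n^{-10}$.

Suppose that a cell $[t_{j-1},t_j]$ contained two zeros of $f_Y$, counted with multiplicity. Then both $f_Y$ and $f_Y'$ would vanish somewhere in the cell. This gives $|f_Y(t_j)|\le n^4(\pi/M)^2<10n^{-10}$, a contradiction. Hence $N_n(Y)=Z(X)$ on this event.

Both variables always lie in $[0,2n]$, so the first claim follows. For the second, apply the first to a standard Gaussian $Y$. Then $X$ has the law of $\sqrt{1+\sigma^2}\,G$, and $Z$ is invariant under scaling. ∎

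We now choose coordinates in which every $A_j$ is the same planar cone. Let $h=\pi/(2M)$, and let $\theta_j=t_j-h$ be the midpoint of the $j$-th cell. Write
$$\cos kh=a\alpha_k,\qquad\sin kh=b\beta_k,$$
where $a,b>0$ are chosen so that $\sum_{k\le n}\alpha_k^2=\sum_{k\le n}\beta_k^2=n$. Since $nh=O(n^{-6})$,
$$\alpha_k=1+O(1/n),\qquad\beta_k=\frac{\sqrt3\,k}{n}+O(1/n),\qquad\tau:=\frac ba=\frac{nh}{\sqrt3}\big(1+O(1/n)\big).\tag{10}$$
The two vectors
$$U_j=n^{-1/2}(\alpha_ke^{ik\theta_j})_k,\qquad U_j'=n^{-1/2}(i\beta_ke^{ik\theta_j})_k$$
are orthonormal, and $\mathbf e(\theta_j\pm h)=aU_j\pm bU_j'$. With $V_j(y)=(\langle y,U_j\rangle,\langle y,U_j'\rangle)$, it follows that
$$A_j=\{y:V_j(y)\in W\},\qquad W=\{v\in\mathbb R^2:|v_1|<\tau|v_2|\}.$$
Thus $\mathbb P(G\in A_j)=p$ for every $j$, where $p=\gamma(W)=\frac2\pi\arctan\tau$. By (10),
$$\mathbb EZ(G)=Mp=n/\sqrt3+O(1).\tag{11}$$
In particular, $p$ is of order $n^{-6}$.

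## 4. The cumulants for most pairs of cells

Put $\varepsilon=n^{-1/5}$. For $\xi,\xi'\in\mathbb R^2$, let $q_k(\xi)=\alpha_k^2\xi_1^2+\beta_k^2\xi_2^2$ and
$$R_0(\xi,\xi')=\frac1{64n}\sum_{k=1}^n\mu_k\Big(q_k(\xi)^2+4q_k(\xi)q_k(\xi')+q_k(\xi')^2\Big).$$
For a pair $(j,l)\in\{1,\dots,M\}^2$, form $\Sigma$, $K_m$ and $R$ from the four-dimensional vector $V=(V_j,V_l)$, as in Section 2.

**Lemma 4.** *For all but $O(\varepsilon M^2)$ pairs $(j,l)$,*
$$\Sigma=I+O(\varepsilon),\qquad nR=R_0+O(\varepsilon).\tag{12}$$

*Proof.* Let $z_k=\alpha_k\xi_1+i\beta_k\xi_2$ and $z_k'=\alpha_k\xi_1'+i\beta_k\xi_2'$, so that $|z_k|^2=q_k(\xi)$ and $|z_k'|^2=q_k(\xi')$. For each $m\in\{2,3,4\}$, expand
$$\kappa_{m,k}(z_ke^{i\phi}+z_k'e^{i\psi})=\sum_{|r|,|s|\le4}c_k^{r,s}e^{i(r\phi+s\psi)}.$$
The $c_k^{r,s}$ are polynomials in $(\xi,\xi')$ with bounded coefficients, and they do not depend on $(j,l)$. By (5),
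$$n^{m/2-1}K_m=\sum_{|r|,|s|\le4}\ \frac1n\sum_{k=1}^nc_k^{r,s}e^{ik(r\theta_j+s\theta_l)}.$$

*The terms with $(r,s)\ne(0,0)$.* Extend the definition $\theta_j=(j-\frac12)\pi/M$ to $j\le2M$. Since $4n<2M$, the $n$ functions $(j,l)\mapsto e^{ik(r\theta_j+s\theta_l)}$ are orthogonal on $\{1,\dots,2M\}^2$. By Parseval's identity, each coefficient of the $(r,s)$ term has mean square $O(1/n)$ over this set. By Chebyshev's inequality, these finitely many coefficients all have modulus at most $\varepsilon$, except on a set of $O(M^2/(n\varepsilon^2))=O(\varepsilon M^2)$ pairs.

*The term with $(r,s)=(0,0)$.* Here $c_k^{0,0}$ is the average of $\kappa_{m,k}(\zeta)$, where $\zeta=z_ke^{i\phi}+z_k'e^{i\psi}$ and $\phi,\psi$ are independent uniform angles. The law of $\zeta$ is rotation invariant.

For $m=2$ we have $\kappa_{2,k}(\zeta)=|\zeta|^2$, with average $|z_k|^2+|z_k'|^2$. For $m=3$ the average is $0$, since $\kappa_{3,k}$ is odd. For $m=4$, the mean of $\cos^4$ is $3/8$, so averaging $\kappa_{4,k}(\zeta)=\mathbb E\langle Y_k,\zeta\rangle^4-3|\zeta|^4$ over rotations of $\zeta$ gives $\frac38\mu_k|\zeta|^4$. The average of $|\zeta|^4$ is $|z_k|^4+4|z_k|^2|z_k'|^2+|z_k'|^4$.

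Outside the exceptional set we therefore have
$$K_2=|\xi|^2+|\xi'|^2+O(\varepsilon),\qquad\sqrt n\,K_3=O(\varepsilon),\qquad nK_4=24R_0+O(\varepsilon).$$
This gives (12). ∎

Call the exceptional pairs in Lemma 4 *bad*, and the others *good*.

## 5. Proof of Theorem B

Let $g_{jl}=\mathbb P(G\in A_j\cap A_l)$ and
$$D_{jl}=\big[\mathbb P(X\in A_j\cap A_l)-\mathbb P(X\in A_j)\,\mathbb P(X\in A_l)\big]-\big[g_{jl}-p^2\big].$$
By Lemma 3,
$$\operatorname{Var}N_n(Y)-\operatorname{Var}N_n(G)=\sum_{j,l=1}^MD_{jl}+O(1/n).\tag{13}$$
The additive error $n^{-15}$ in Lemma 2 is $O(\varepsilon p^2/n)$, so it is absorbed in all the estimates below.

**Good pairs.** For $\Sigma$ near $I$, the $v$-derivatives of $\gamma_\Sigma(v)$ of order at most $6$ are $O(e^{-|v|^2/4})$, and so are their first derivatives in $\Sigma$. For a good pair, (12) and the mean value theorem therefore give
$$|\gamma_\Sigma-\gamma|+|nR(\partial)\gamma_\Sigma-R_0(\partial)\gamma|\le C\varepsilon e^{-|v|^2/4}\qquad\text{on }\mathbb R^4.$$
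Integrate over the cone $W\times W$, whose standard Gaussian measure is $p^2$. By (4) and Fubini's theorem,
$$g_{jl}=p^2(1+O(\varepsilon)),\qquad n\int_{W\times W}R(\partial)\gamma_\Sigma=p^2\big(2\lambda+B+O(\varepsilon)\big),\tag{14}$$
where
$$\lambda=\frac1{64n}\sum_k\frac{\mu_k}p\int_Wq_k(\partial)^2\gamma,\qquad B=\frac1{16n}\sum_k\mu_k\rho_k^2,\qquad\rho_k=\frac1p\int_Wq_k(\partial)\gamma.$$
These three quantities are $O(1)$ by (4).

Now apply (6) to $(V_j,V_l)$, whose covariance is invertible by (12). Apply it also to $V_j$ and to $V_l$, which have identity covariance and whose polynomials are $R(\xi,0)$ and $R(0,\xi')$. We obtain
$$\mathbb P(X\in A_j\cap A_l)=g_{jl}+\frac{p^2}n\big(2\lambda+B+O(\varepsilon)\big),$$
$$\mathbb P(X\in A_j)=p+\frac pn\big(\lambda+O(\varepsilon)\big),$$
and the same formula for $\mathbb P(X\in A_l)$. The terms in $\lambda$ cancel in $D_{jl}$, leaving $D_{jl}=\frac{p^2}n(B+O(\varepsilon))$. There are $M^2(1+O(\varepsilon))$ good pairs, so (11) gives
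$$\sum_{\text{good}}D_{jl}=\frac n3B+O(\varepsilon n)=\frac1{48}\sum_{k=1}^n\mu_k\rho_k^2+O(\varepsilon n).\tag{15}$$

To compute $\rho_k$, note that
$$q_k(\partial)\gamma=\big(\alpha_k^2(v_1^2-1)+\beta_k^2(v_2^2-1)\big)\gamma.$$
By (4), $\int_W|v|^2\gamma=2p$. Also $v_1^2\le\tau^2|v|^2$ on $W$. Hence $p^{-1}\int_Wv_1^2\gamma=O(\tau^2)$ and $p^{-1}\int_Wv_2^2\gamma=2+O(\tau^2)$. By (10),
$$\rho_k=\beta_k^2-\alpha_k^2+O(\tau^2)=\frac{3k^2}{n^2}-1+O(1/n).\tag{16}$$

**Bad pairs.** Take any pair $(j,l)$, allowing equal or adjacent cells. Choose a basis of the real span of $\mathbf e(t_{j-1}),\mathbf e(t_j),\mathbf e(t_{l-1}),\mathbf e(t_l)$. In the corresponding coordinates $V$, the event $A_j\cap A_l$ is given by a cone. Applying (7) to this event and to $A_j$ and $A_l$, we get
$$|D_{jl}|\le\frac Cn(g_{jl}+p^2).$$
By (1) and Lemma 3, $\operatorname{Var}Z(G)=O(n)$. The good pairs therefore account for almost all of the Gaussian second moment: by (11) and (14),
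$$\sum_{\text{bad}}g_{jl}=\mathbb EZ(G)^2-\sum_{\text{good}}g_{jl}=(Mp)^2+O(n)-(Mp)^2(1+O(\varepsilon))=O(\varepsilon n^2).$$
Also $\sum_{\text{bad}}p^2=O(\varepsilon M^2p^2)=O(\varepsilon n^2)$. Hence
$$\sum_{\text{bad}}|D_{jl}|=O(\varepsilon n).\tag{17}$$

Since $\varepsilon n=n^{4/5}$, substituting (15)–(17) in (13) proves Theorem B, and with it Theorem A. ∎
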